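\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{notation*}{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\X}{\mathbf{X}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The $D^2$ law for sessile drops: a moving contact line without slip and ellipsoidal collapse to a point}
\author{Claude}
\date{Autonomous unpublished manuscript}
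\maketitle

\begin{abstract}
A drop evaporating on a solid plate is often seen to vanish with a radius proportional to the square root of the remaining time. We derive this $D^2$ law from the three-dimensional Stokes equations with surface tension, diffusion-limited evaporation, and the no-slip condition on the plate. For every value of the surface tension, every sufficiently smooth star-shaped drop that meets the plate at a right angle has a unique evolution, in which the contact line recedes and the viscous dissipation is finite. Unless its rescaled shape degenerates, the drop collapses to a point, obeys the $D^2$ law, and converges to a half-ellipsoid. No closeness to a sphere is assumed. This behavior is stable under perturbations of the data. It occurs near the hemisphere for every surface tension, and every half-ellipsoid, however flat, occurs as the final shape.
\end{abstract}

\tableofcontents

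\section{Introduction}

How does a drop that rests on a solid disappear when it evaporates? For a free spherical drop the answer goes back to Maxwell and Langmuir \cite{La}. If the vapor spreads by quasi-stationary diffusion at constant temperature and is saturated at the interface, then the squared diameter is a linear function of time. This is the $D^2$ law. Experiments with drops on a substrate give nearly the same exponent \cite{CBC,Bonn}. The available explanations either prescribe the shape of the drop \cite{PB} or rest on formal and numerical studies of lubrication models \cite{EP,SWVO}. Fontelos, Hong and Hwang \cite{FHH} coupled the evaporation to the Stokes flow in the liquid. They proved that a freely suspended drop close to a sphere vanishes according to the $D^2$ law, with an ellipsoidal limiting shape. They left open the case of a drop on a substrate, which was their motivation.

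A substrate changes the nature of the problem. The drop can shrink to a point only if its contact line moves, and for a nonvolatile liquid that adheres to the solid such a motion requires infinite dissipation. This is the paradox of Huh and Scriven \cite{HS}. In this paper we keep the no-slip condition and add nothing to the physics of \cite{FHH} except the plate. We show that evaporation alone moves the contact line in a well-posed way, and we determine how the drop vanishes.

Let us formulate the problem. The plate is $\Pi=\{x_3=0\}$ and the liquid occupies a bounded domain $\Omega(t)\subset\R^3_+=\{x_3>0\}$. Its boundary consists of the free surface $\Gamma(t)$ and the wetted region $\Sigma(t)\subset\Pi$, which meet along the contact line. The velocity $u$, the pressure $p$, and the vapor concentration $\phi$ satisfy
\begin{equation}\label{eq:sys}
\begin{cases}
-\nabla p+\Delta u=0,\quad \dv u=0 & \text{in }\Omega(t),\\
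(2e(u)-pI)n=-\sigma\kappa n & \text{on }\Gamma(t),\\
u=0 & \text{on }\Sigma(t),\\
\Delta\phi=0 & \text{in }\R^3_+\setminus\overline{\Omega}(t),\\
\phi=1 & \text{on }\Gamma(t),\\
\partial_3\phi=0 & \text{on }\Pi\setminus\overline{\Sigma}(t),\\
\phi\to0 & \text{as }|x|\to\infty,
\end{cases}
\end{equation}
and the free surface has the normal velocity
\begin{equation}\label{eq:kin}
v_n=u\cdot n-\tfrac12 j,\qquad j:=-\partial_n\phi .
\end{equation}
Here $e(u)=\frac12(\nabla u+\nabla u^T)$, $n$ is the outward normal, $\kappa$ is the sum of the principal curvatures, and $\sigma\ge0$ is the surface tension.

Let $D(t)$ be the \emph{doubled drop}, obtained by gluing $\Omega(t)$ to its mirror image in $\Pi$. Then $\phi$ is the capacitary potential of $D(t)$. The velocity has no such reflection, because of the no-slip condition. The model contains no law for the contact angle. At distance $d$ from the edge of a liquid wedge of angle $\theta_c$, the flux $j$ behaves like $d^{\pi/(2\pi-2\theta_c)-1}$. Thus $\theta_c=\pi/2$ is the only angle for which the wedge recedes at a finite nonzero speed, and we consider drops with this angle.

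Existence theories for viscous flows with moving contact lines usually allow the liquid to slip. See \cite{So,Sch,GT18} and the recent papers \cite{GKLMS,GTY}. No-slip solutions are known for the rolling motion with contact angle $\pi$ \cite{So} and for a thin-film model of a meniscus \cite{GV}. Physicists have proposed that phase change can replace slip, and have tested this idea in lubrication models with the Kelvin effect \cite{JDGN,RC}. We know of no earlier existence theorem for the Stokes equations in which phase change moves a contact line over a no-slip solid. For $\sigma=0$ the liquid is at rest and \eqref{eq:sys}--\eqref{eq:kin} describes a bubble contracting in a porous medium. In that setting the role of ellipsoids and of the Newtonian potential is well known \cite{DF,EE,MKR}.

The hemisphere of radius $(1-t)^{1/2}$, with $u=0$, is a self-similar solution for every $\sigma$. To describe general drops we use the unit sphere $\Sp$ and write
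\begin{equation}\label{eq:param}
D(t)=\mathbf c(t)+R(t)D_{\rho(t)},\qquad D_\rho=\{r\omega:\ \omega\in\Sp,\ 0\le r<\rho(\omega)\},
\end{equation}
where $\mathbf c\in\Pi$ is the centroid of $D$ and $|D|=4\pi R^3/3$. Thus the \emph{shape} $\rho$ is \emph{normalized}: $D_\rho$ has centroid $0$ and volume $4\pi/3$.

For $0<\eps<1/4$, let $X_1^\eps$ be the space of functions on $\Sp$, even in $x_3$, that belong to $H^{3/2+\eps}(\Sp)$ together with their derivatives along three fixed vector fields tangent to the equator (see Appendix \ref{app}). The space $X_0^\eps$ is defined in the same way from $H^{1/2+\eps}(\Sp)$. Then $X_1^\eps\subset C^{1,\eps}(\Sp)$, $X_0^\eps\subset C^{0,\eps}(\Sp)$, and $X_1^\eps$ contains the even functions in $H^3(\Sp)$.

A drop is \emph{admissible} if it has the form \eqref{eq:param} with a positive $\rho\in X_1^\eps$ for some $\eps$. For example, a convex drop is admissible if its free surface is $C^3$ up to the contact line and meets $\Pi$ at a right angle. A \emph{solution} on $[0,T)$ is a family of admissible drops that satisfies \eqref{eq:sys}--\eqref{eq:kin}, with $\mathbf c,R\in C^1$ and, on each compact time interval, $\rho\in C(X_1^\eps)\cap C^1(X_0^\eps)$ for some $\eps$. The Stokes system is understood in the usual weak sense, with $(u,p)\in H^1\times L^2$; see \eqref{eq:weak}.

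\begin{thm}[A moving contact line without slip]\label{thm:A}
For every $\sigma\ge0$ and every admissible initial drop, the problem \eqref{eq:sys}--\eqref{eq:kin} has a unique maximal solution. It is defined on an interval $[0,T)$ with $0<T\le R(0)^2$, and for $0\le t<T$:

(a) The velocity is continuous on $\overline\Omega(t)$ and vanishes on the contact line. The contact line recedes at every point, with the finite speed $j/2>0$.

(b) The following inequality holds, with equality for the hemisphere:
\begin{equation}\label{eq:energy}
\sigma\big(|\Gamma(t)|+2\pi t\big)+2\int_0^t\!\!\int_{\Omega(t')}|e(u)|^2\,dx\,dt'\le\sigma|\Gamma(0)| .
\end{equation}
\end{thm}

We call the maximal solution \emph{nondegenerate} if
\[
\inf_{t<T}\min_\Sp\rho(t)>0\qquad\text{and}\qquad\sup_{t<T}\|\rho(t)\|_{X_1^\eps}<\infty\quad\text{for some }\eps>0 .
\]
By a \emph{normalized ellipsoid} $E$ we mean a solid ellipsoid centered at $0$ and symmetric about $\Pi$, whose semi-axes satisfy $\mathfrak{abc}=1$. Its shape is denoted by $\rho_E$.

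\begin{thm}[The $D^2$ law and ellipsoidal collapse]\label{thm:B}
Every nondegenerate solution collapses at time $T$ to a point $x_0\in\Pi$. There is a normalized ellipsoid $E$ such that, for every $0<\lambda<1$ and as $t\to T$,
\begin{gather*}
R(t)^2=K(T-t)\big(1+O((T-t)^{\lambda/2})\big),\qquad
\frac1K=\frac12\int_0^\infty\frac{d\xi}{\sqrt{(\mathfrak a^2+\xi)(\mathfrak b^2+\xi)(\mathfrak c^2+\xi)}},\\
\|\rho(t)-\rho_E\|_{C^1(\Sp)}=O(R(t)^\lambda),\qquad |\mathbf c(t)-x_0|=O(R(t)^{1+\lambda}).
\end{gather*}
\end{thm}

By scaling, the evolution of the shape depends only on the pair $(\rho(0),\sigma R(0))$.

\begin{thm}[Stability of the collapse]\label{thm:C}
(a) For each $\eps$, the pairs $(\rho(0),\sigma R(0))$ that give nondegenerate solutions form an open set among the normalized pairs in $X_1^\eps\times[0,\infty)$.

(b) This set contains $(1,s)$ for every $s\ge0$, and $(\rho_E,0)$ for every normalized ellipsoid $E$. Hence Theorem \ref{thm:B} applies to all drops close enough to a hemisphere, whatever their size and surface tension. It also applies to all small enough drops whose shape is close enough to a given half-ellipsoid.

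(c) For every $\sigma\ge0$, every normalized ellipsoid is the limit $E$ of some nondegenerate solution.
\end{thm}

Theorem \ref{thm:A} is proved at the end of Section \ref{sec:lin}, and the other two theorems at the end of Section \ref{sec:ell}.

Theorem \ref{thm:B} requires no smallness of $\sigma$ and no closeness to a special solution. It shows that the exponent $1/2$ is forced as soon as the rescaled shape stays bounded, and that the flow and the plate affect the prefactor only through $E$. For example, if $E$ is a spheroid about the vertical axis whose height is $\vartheta<1$ times its radius, then the radius $r(t)$ of the wetted region satisfies
\[
r(t)^2\sim\frac{\sqrt{1-\vartheta^2}}{\vartheta\arccos\vartheta}\,(T-t).
\]
By Theorem \ref{thm:C}, the apparent slope $\vartheta$ can be arbitrarily small, although the angle at the contact line itself is $\pi/2$.

We do not analyze degenerate solutions, which would include drops that break up. Nor do we treat initial contact angles other than $\pi/2$, or the precursor films that accompany complete wetting in experiments.

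\subsection{Overview of the proof}

In Section \ref{sec:ref} we pass to self-similar variables and to a fixed domain, as in \cite{FHH}. The result is an autonomous equation for $\rho$ and $s=\sigma R$. In Section \ref{sec:main} we state the theorems for this equation.

The main obstacle is the contact line. The Stokes flow is singular there, and capillarity and evaporation both act on the surface as operators of order one. For large $s$ neither is a perturbation of the other. We show that they are dissipative for one and the same inner product, given by the second variation of the area. This gives a resolvent estimate from $H^{1/2}$ to $H^{3/2}$ without any knowledge of the singular exponents.

The space $H^{3/2}(\Sp)$ does not control the slope of the surface. We therefore gain a small number $\delta$ of derivatives by interpolation, in the spirit of Gr\"oger's work on mixed boundary problems \cite{Gr}. We then gain one full derivative along the contact line by commutators. Together these two gains give an algebra of $C^1$ functions, of the kind used for striated waves \cite{RR}. Section \ref{sec:elliptic} carries this out for the elliptic problems and Section \ref{sec:lin} for the evolution. The functional analysis is collected in Appendix \ref{app}.

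In Section \ref{sec:ell} we use the Newtonian potential of the doubled drop, following the idea of \cite{DF,EE}. It determines the spectrum of the linearization at every ellipsoid, without spherical harmonics. It also shows that every nondegenerate solution comes arbitrarily close to an ellipsoid, after which the spectral gap gives convergence.

\begin{notation*}
$\B$ is the unit ball, $\B_+=\B\cap\R^3_+$, and $\iota$ is the reflection in $\Pi$. For functions on $\Sp$, $\nabla$ and $\dv$ are the tangential operators, $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing, and $\|g\|_\alpha=\|\Lambda_0^\alpha g\|_{L^2}$ with $\Lambda_0=(1-\Delta_\Sp)^{1/2}$. The space $H^\alpha_e$ consists of the even elements of $H^\alpha(\Sp)$. Spaces are complexified in spectral arguments. The subscript $\sharp$ and the term \emph{tame operator} are defined in Appendix \ref{app}. In particular $X_i^\eps=(H_e^{i+1/2+\eps})_\sharp$.
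\end{notation*}

\section{Reformulation of the problem}\label{sec:ref}

\subsection{Self-similar variables}

Let $\rho\in X_1^\eps$ be positive, not necessarily normalized, and put $\nu=\rho\omega-\nabla\rho$. On $\partial D_\rho$ we have $n=\nu/|\nu|$ and $dS=\rho|\nu|\,d\omega$. The first variation of the area $\int_\Sp\rho|\nu|\,d\omega$ is
\begin{equation}\label{eq:h}
h(\rho):=\rho^2\kappa=-\dv\frac{\rho\nabla\rho}{|\nu|}+|\nu|+\frac{\rho^2}{|\nu|}\ \in H^{-1/2+\eps}_\sharp(\Sp).
\end{equation}
Let $\Omega_\rho=D_\rho\cap\R^3_+$. For $k\in H^{-1/2}_e$, let $(U,P)\in H^1(\Omega_\rho)\times L^2(\Omega_\rho)$ satisfy $U=0$ on $\Pi$, $\dv U=0$, and
\begin{equation}\label{eq:weak}
\int_{\Omega_\rho}\big(2e(U):e(v)-P\dv v\big)\,dx=\big\langle\rho^{-1}k\,\nu,\ v(\rho\omega)\big\rangle
\end{equation}
for all $v\in H^1(\Omega_\rho)$ that vanish on $\Pi$. Such fields are always extended by zero below the plate, so that their traces lie in $H^{1/2}(\Sp)$. We define
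\[
\cS_\rho k=f+f\circ\iota,\qquad f=\rho^{-1}\nu\cdot U(\rho\omega).
\]
Taking $v=U$ in \eqref{eq:weak} gives
\begin{equation}\label{eq:pos}
\langle\cS_\rho k,k\rangle=4\int_{\Omega_\rho}|e(U)|^2\,dx\ge0 .
\end{equation}
From now on $(U,P)$ denotes the solution for $k=-h(\rho)$. Since $\kappa n\,dS=\rho^{-1}h\nu\,d\omega$, the velocity in \eqref{eq:sys} is $u(x)=\sigma U((x-\mathbf c)/R)$.

Let $j_\rho$ be the flux of the capacitary potential of $D_\rho$. It is positive by the Hopf lemma, which holds in $C^{1,\eps}$ domains \cite{Wi}. Set
\begin{equation}\label{eq:vars}
d\tau=R^{-2}dt,\qquad s=\sigma R,\qquad a=-R_\tau/R,\qquad \mathbf b=\mathbf c_\tau/R .
\end{equation}
The normal velocity of \eqref{eq:param} is $(\mathbf c_t\cdot\nu+R_t\rho^2+R\rho\rho_t)/|\nu|$. Hence \eqref{eq:kin} becomes
\begin{equation}\label{eq:F}
\rho_\tau=F(\rho,s):=G(\rho,s)+a\rho-\frac{\mathbf b\cdot\nu}{\rho},\qquad s_\tau=-as,
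\end{equation}
where
\[
G(\rho,s)=G_0(\rho)-s\,\cS_\rho h(\rho),\qquad G_0(\rho)=-\frac{j_\rho|\nu|}{2\rho}.
\]
The volume and the centroid of $D_\rho$ are constant exactly when $\int\rho^2F\,d\omega=0$ and $\int\rho^3F\omega\,d\omega=0$. Since $\dv U=0$, these conditions are equivalent to
\begin{equation}\label{eq:ab}
a=\frac1{6|D_\rho|}\int_{\partial D_\rho}j_\rho\,dS,\qquad
\mathbf b=\frac1{|D_\rho|}\int_\Sp\rho^3(G+a\rho)\,\omega\,d\omega\in\Pi .
\end{equation}
We use \eqref{eq:ab} to define $a(\rho)$ and $\mathbf b(\rho,s)$ for all positive $\rho$. For normalized data, \eqref{eq:F} is then equivalent to \eqref{eq:sys}--\eqref{eq:kin}, and $R$, $\mathbf c$, $t$ are recovered from \eqref{eq:vars}. Put $\capa(D_\rho)=\frac1{4\pi}\int j_\rho\,dS$. For normalized $\rho$, the isocapacitary inequality \cite{PS} gives
\begin{equation}\label{eq:R}
\frac{d}{dt}R^2=-2a=-\capa(D_\rho)\le-1 .
\end{equation}

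\subsection{Reduction to the fixed domain}

We use a transformation of Hanzawa type \cite{Ha}. Fix a positive $\rho_*\in X_1^\eps$ and a number $0<m<\frac12\min\rho_*$. Let $\chi(r)$ be smooth and nondecreasing, with $\chi=0$ near $0$ and $\chi(1)=1$. Let $\mathcal E$ be the harmonic extension from $\Sp$ to $\B$. For a smooth even $\bar\rho$ close to $\rho_*$, and for $\rho$ close to $\rho_*$, put
\[
\Theta_\rho(x)=mx+\chi(r)\big(\bar\rho(\omega)-m\big)\omega+x\,\mathcal E(\rho-\bar\rho)(x),\qquad x=r\omega .
\]
This map lies in $H^{2+\eps}_\sharp(\B)\subset C^{1,\eps}$ and preserves rays. Its radial derivative is at least $m-C\|\rho-\bar\rho\|_{X_1^\eps}\ge m/2$. It is therefore a $C^1$ diffeomorphism of $\overline\B$ onto $\overline D_\rho$ that maps $\B_+$ onto $\Omega_\rho$.

For $|\delta|<1/2$ let
\[
V^\delta=\{v\in H^{1+\delta}(\B)^3:\ v=0\text{ in }\B\setminus\B_+\},\qquad Q^\delta=H^\delta(\B_+)=(Q^{-\delta})' .
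\]
We keep the names $U,P$ for the pulled-back functions, and we write $e_\rho,\dv_\rho$ for the pulled-back operators and $J=\det\nabla\Theta_\rho$. Then \eqref{eq:weak} reads
\begin{equation}\label{eq:T}
\mathcal T_\rho(U,P)=\big(\tr^*(\rho^{-1}k\nu),\,0\big),
\end{equation}
where $\tr$ is the trace on $\Sp$ and
\[
\mathcal T_\rho(U,P)=\Big(v\mapsto\int_{\B_+}\big(2e_\rho(U):e_\rho(v)-P\dv_\rho v\big)J\,dx,\ \ J\dv_\rho U\Big).
\]

For the vapor we apply the Kelvin transform. The potential of $D_\rho$ is $|x|^{-1}\tilde\psi(x/|x|^2)$, where $\tilde\psi$ is harmonic in $D_{1/\rho}$ and equals $1/|x|$ on its boundary. Construct $\Theta_{1/\rho}$ as above, near $1/\rho_*$, and put $\psi=\tilde\psi\circ\Theta_{1/\rho}$. Then
\begin{equation}\label{eq:D}
\mathcal D_\rho\psi:=\big(\dv(\mathsf A\nabla\psi),\ \tr\psi\big)=(0,\rho),\qquad
G_0(\rho)=-\frac{|\nu|^2}{2\rho^3}\Big(1+\frac{\partial_r\psi}{\rho^2\,\partial_r|\Theta_{1/\rho}|}\Big)\Big|_\Sp ,
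\end{equation}
where $\mathsf A=(\det\nabla\Theta_{1/\rho})(\nabla\Theta_{1/\rho})^{-1}(\nabla\Theta_{1/\rho})^{-T}$.

By Lemma \ref{lem:prod}, the coefficients of $\mathcal T_\rho$ and $\mathcal D_\rho$ are analytic functions of $\rho\in X_1^\eps$ with values in $H^{1+\eps}_\sharp(\B)$. Likewise $\nu$ and the powers of $|\nu|$ are analytic with values in $H^{1/2+\eps}_\sharp(\Sp)$.

\section{The main theorems for the reformulated problem}\label{sec:main}

Put $\X_i^\delta=X_i^\delta\times\R$, $z=(\rho,s)$, and $\F(z)=(F(\rho,s),-a(\rho)s)$. Then \eqref{eq:F} is the equation $z_\tau=\F(z)$. Let $\cO^\delta$ be the set of $z\in\X_1^\delta$ with $\rho>0$ that have the following two properties. The map $\F$ is smooth from a neighborhood of $z$ in $\X_1^\delta$ into $\X_0^\delta$. The derivative $\F'(z)$ generates an analytic semigroup on $\X_0^\delta$ with domain $\X_1^\delta$. The set $\cO^\delta$ is open, because the second property is stable under small perturbations in $\mathcal L(\X_1^\delta,\X_0^\delta)$.

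\begin{thm}[The linear evolution problem]\label{thm:lin}
Let $\mathcal C$ be a compact subset of $\X_1^\eps$ on which $\rho>0$ and $s\ge0$. Then $\mathcal C\subset\cO^\delta$ for all sufficiently small $\delta>0$.
\end{thm}

This theorem is proved in Section \ref{sec:lin}. It allows us to apply the general theory of fully nonlinear parabolic equations.

\begin{thm}[The nonlinear evolution problem]\label{thm:nonlin}
The equation $z_\tau=\F(z)$ defines a local semiflow $\Phi_\tau$ on $\cO^\delta$. Its orbits belong to $C(\X_1^\delta)\cap C^1(\X_0^\delta)$ and are unique in this class. If the orbit of a point exists on $[0,\tau_1]$, then so do the orbits of all nearby points, and they depend in a $C^1$ way on the initial point, as elements of $C([0,\tau_1];\X_1^\delta)$. At an equilibrium $z_*$ we have $\Phi_\tau'(z_*)=e^{\tau\F'(z_*)}$.
\end{thm}

\begin{proof}
Apart from the uniqueness class, these statements hold for any smooth map between densely embedded Banach spaces whose derivatives generate analytic semigroups with the smaller space as domain \cite[Sections 8.1--8.3]{Lu}. Suppose that two solutions agree at time $\tau_0$. Their difference $y$ satisfies $y_\tau=\F'(z(\tau_0))y+B(\tau)y$, where $B(\tau)\to0$ in $\mathcal L(\X_1^\delta,\X_0^\delta)$ as $\tau\to\tau_0$. Analytic semigroups on Hilbert spaces have maximal $L^2$ regularity \cite{dS}, so $y=0$ on a short interval after $\tau_0$.
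\end{proof}

Let $\cM$ be the set of points $(\rho,0)$ for which $D_\rho$ is an ellipsoid symmetric about $\Pi$, of any size and center. It is a smooth manifold of dimension six: two parameters fix the center and four fix the quadratic form.

\begin{thm}[Stability of ellipsoids]\label{thm:stab}
Every point of $\cM$ is an equilibrium. Let $E$ be a normalized ellipsoid, $z_*=(\rho_E,0)\in\cO^\delta$, $a_*=a(\rho_E)$, and $0<\lambda<1$. For all $z_0$ in a neighborhood of $z_*$ in $\X_1^\delta$, the orbit of $z_0$ is global and converges to a point $z_\infty\in\cM$. This point depends continuously on $z_0$, and
\[
\|\Phi_\tau z_0-z_\infty\|_{\X_1^\delta}\le Ce^{-\lambda a_*\tau}\dist(z_0,\cM)\qquad(\tau\ge0).
\]
\end{thm}

This theorem is proved in Section \ref{sec:ell}.

\section{The elliptic problems}\label{sec:elliptic}

\begin{lem}\label{lem:elliptic}
Let $\rho_*\in X_1^\eps$ be positive. There are a neighborhood $\mathcal U$ of $\rho_*$ in $X_1^\eps$ and a number $0<\delta_0<\eps$ with the following properties.

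(a) For $\rho\in\mathcal U$ and $|\delta|\le\delta_0$, the operators
\[
\mathcal T_\rho:V^\delta\times Q^\delta\to(V^{-\delta})'\times Q^\delta,\qquad
\mathcal D_\rho:H^{2+\delta}(\B)\to H^\delta(\B)\times H^{3/2+\delta}(\Sp)
\]
are invertible. They and their inverses are tame and depend continuously on $\rho$, both on these spaces and on the corresponding $\sharp$ spaces.

(b) For $0<\delta\le\delta_0$, the map $\F$ is smooth from $\X_1^\delta$ to $\X_0^\delta$ near every point of $\mathcal U\times\R$.

(c) The following functions depend continuously on $\rho\in\mathcal U$:
\begin{equation}\label{eq:reg}
U\in H^{1+\delta_0}_\sharp(\B),\qquad P\in H^{\delta_0}_\sharp(\B_+),\qquad\psi\in H^{2+\delta_0}_\sharp(\B).
\end{equation}
\end{lem}

\begin{proof}
Both operators are built from derivatives, traces, their adjoints, and multiplications by elements of $H^{1+\eps}_\sharp(\B)$. By Lemma \ref{lem:prod} they are tame and continuous in $\rho$ for $|\delta|\le\eps$.

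Let $\delta=0$. The domain $\Omega_\rho$ is Lipschitz. Korn's inequality holds for the fields that vanish on the wetted region. The divergence maps these fields onto $L^2$, since their flux through the free surface is unconstrained. Hence $\mathcal T_\rho$ is invertible.

The matrix $\mathsf A$ is continuous and positive definite, so $(\mathsf A:\nabla^2,\tr)$ is invertible on $H^2(\B)$ \cite[Theorem 9.15]{GT}. The remaining term $(\dv\mathsf A)\cdot\nabla$ is bounded from $H^{2-\eps/2}$ to $L^2$ by Lemma \ref{lem:prod}, so it is compact on $H^2$. The energy identity shows that $\mathcal D_\rho$ is injective, and the Fredholm alternative shows that it is invertible.

The spaces in (a) form complex interpolation scales. For $V^\delta$ this holds because subtracting the even extension of $v|_{\B\setminus\B_+}$ is a projection of $H^{1+\delta}(\B)^3$ onto $V^\delta$ for all $|\delta|<1/2$. Theorem \ref{thm:sn} now gives invertibility for $|\delta|\le\delta_0$, uniformly for $\rho$ near $\rho_*$. Lemma \ref{lem:tame}(a) shows that the inverses are tame. This proves (a).

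For (b), apply Lemma \ref{lem:prod} with $\delta$ in place of $\eps$. It shows that $\mathcal T_\rho$ and $\mathcal D_\rho$, as operators between the $\sharp$ spaces of index $\delta$, are analytic in $\rho\in X_1^\delta$. So is $\rho^{-1}h(\rho)\nu\in H^{-1/2+\delta}_\sharp$. The two operators are invertible at the points of $\mathcal U$, and inversion is analytic. Thus (b) follows from \eqref{eq:ab}, \eqref{eq:T}, and \eqref{eq:D}. The case $\delta=\delta_0$ gives (c).
\end{proof}

\section{The linear evolution problem}\label{sec:lin}

Fix $(\rho_*,s_*)\in\X_1^\eps$ with $\rho_*>0$ and $s_*\ge0$, and take $\mathcal U$ and $\delta_0$ from Lemma \ref{lem:elliptic}. Let $-A=-A(\rho,s)$ be the derivative of $F$ with respect to $\rho$, computed with $a$ and $\mathbf b$ held fixed. By \eqref{eq:h}, the derivative $h'(\rho)$ has the same principal part as
\[
\cK_\rho g=g-\dv(\mathsf M\nabla g),\qquad\mathsf M=\frac{\rho}{|\nu|}\Big(I-\frac{\nabla\rho\otimes\nabla\rho}{|\nu|^2}\Big).
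\]
The matrix $\mathsf M$ is positive definite and belongs to $H^{1/2+\eps}_\sharp$. Therefore $\cK_\rho:H_e^{3/2}\to H_e^{-1/2}$ is bounded and continuous in $\rho$. The form $\langle g,\cK_\rho g\rangle$ is real and equivalent to $\|g\|_1^2$.

\begin{lem}\label{lem:struct}
For $|\delta|\le\delta_0/2$, the operators $G_0'(\rho)$ and $A(\rho,s)$ are tame from $H_e^{3/2+\delta}$ to $H_e^{1/2+\delta}$, and their operator norms vary continuously in the strong sense that $(\rho,s)\mapsto G_0'(\rho),A(\rho,s)$ are norm-continuous on $\mathcal U\times\R$. Moreover,
\begin{equation}\label{eq:A}
A=-G_0'(\rho)+w\cdot\nabla+s\,\cS_\rho\cK_\rho+\mathcal R,
\end{equation}
where $w\in H^{1/2+\delta_0}_\sharp(\Sp)$ is a real tangent vector field and $\mathcal R:H_e^{3/2-\delta_0/2}\to H_e^{1/2}$ is bounded.
\end{lem}

\begin{proof}
Differentiate \eqref{eq:T}, with $k=-h(\rho)$, and \eqref{eq:D} in a direction $g\in H_e^{3/2+\delta}$. With dots denoting the variations, we obtain
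\[
\mathcal T_\rho(\dot U,\dot P)=-\big(\tr^*(\rho^{-1}\nu\,\dot h+h\,(\rho^{-1}\nu)\dot{}\,),\,0\big)-\dot{\mathcal T}(U,P),\qquad
\mathcal D_\rho\dot\psi=(0,g)-\dot{\mathcal D}\psi .
\]
The variations of the coefficients in $\B$ are products of elements of $H^{1+\eps}_\sharp(\B)$ with $\nabla(x\,\mathcal Eg)$ or $\nabla(x\,\mathcal E(g/\rho^2))$. They lie in $H^{1+\delta}(\B)$. The variations of $\nu$ and $|\nu|$ lie in $H^{1/2+\delta}(\Sp)$, and $\dot h\in H^{-1/2+\delta}(\Sp)$. Besides multiplications by coefficients, only four kinds of products occur:
\begin{align*}
\text{(i)}&\ \ H^{1+\delta}(\B)\cdot\nabla\psi\subset H^{1+\delta}(\B),&
\text{(ii)}&\ \ H^{1/2+\delta}(\Sp)\cdot(\tr\nabla\psi,\tr U)\subset H^{1/2+\delta}(\Sp),\\
\text{(iii)}&\ \ H^{1+\delta}(\B)\cdot(\nabla U,P)\subset H^{\delta}(\B),&
\text{(iv)}&\ \ H^{1/2+\delta}(\Sp)\cdot h\subset H^{-1/2+\delta}(\Sp).
\end{align*}
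By \eqref{eq:h}, \eqref{eq:reg}, and Lemma \ref{lem:prod}, each of these multiplications is tame and depends continuously on $\rho$. Together with Lemma \ref{lem:elliptic}, this proves the first assertion.

Now let $\delta=0$. Lemma \ref{lem:prod} shows that (iii) and (iv) remain true when the first factor has $\delta_0/2$ fewer derivatives. The terms $\dot{\mathcal T}(U,P)$ and $h(\rho^{-1}\nu)\dot{}$ therefore contribute only to $\mathcal R$. The same holds for $\dot h-\cK_\rho g$, which is bounded from $H^1$ to $H^{-1/2}$, and for all terms of order zero in $g$. The term $\cK_\rho g$ in $\dot h$ gives $s\cS_\rho\cK_\rho g$. Finally, the part $-\nabla g$ of $\dot\nu$, in the factors $\nu\cdot U$ and $\mathbf b\cdot\nu$, gives $w\cdot\nabla g$. Here $w$ is the tangential part of $\rho^{-1}(sU+s\,\iota U\circ\iota-\mathbf b)$.
\end{proof}

The next lemma says that evaporation and capillarity dissipate the same quadratic form.

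\begin{lem}\label{lem:gar}
Let $A=A(\rho_*,s_*)$ and $\cK=\cK_{\rho_*}$. There are $c,C>0$ such that
\begin{equation}\label{eq:gar}
\re\langle Ag,\cK g\rangle\ge c\|g\|_{3/2}^2-C\|g\|_1^2\qquad\text{for all }g\in H^{3/2}_e .
\end{equation}
The same inequality holds with $\Lambda_0$ in place of $A$.
\end{lem}

\begin{proof}
Suppose first that $\rho$ is smooth. We have $G_0=\frac1{2\rho}\nu\cdot(\nabla\phi)(\rho\omega)$. The shape derivative of $\phi$ in a smooth direction $g$ is the decaying exterior harmonic function with boundary values $j_\rho\rho g/|\nu|$. Let $\Lambda$ be the positive exterior Dirichlet-to-Neumann operator of $D_\rho$, pulled back to $\Sp$. Then
\begin{equation}\label{eq:symbol}
-G_0'(\rho)g=\frac{|\nu|}{2\rho}\,\Lambda\Big(\frac{j_\rho\rho}{|\nu|}\,g\Big)+Yg,
\end{equation}
where $Y$ is a first-order differential operator with smooth real coefficients. This is a classical pseudodifferential operator of order one. The real part of its principal symbol is $\frac12j_\rho|\xi|_\rho$, where $|\xi|_\rho$ is the length of the covector $\xi$ in the metric of $\partial D_\rho$.

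Choose smooth even functions $\rho_k\to\rho_*$ in $X_1^\eps$ and smooth real tangent fields $w_k\to w$ in $H^{1/2+\delta_0}_\sharp$. Put $B_k=-G_0'(\rho_k)+w_k\cdot\nabla$. The operator $\cK_{\rho_k}B_k$ has order three, and the real part of its principal symbol is
\[
\tfrac12\,j_{\rho_k}|\xi|_{\rho_k}\,(\mathsf M_k\xi\cdot\xi)\ge4c|\xi|^3 .
\]
The constant $c>0$ does not depend on large $k$, since $\rho_k\to\rho_*$ in $C^1$ and $j_{\rho_k}\to j_{\rho_*}>0$ uniformly. G{\aa}rding's inequality gives
\[
\re\langle B_kg,\cK_{\rho_k}g\rangle\ge3c\|g\|_{3/2}^2-C_k\|g\|_1^2 .
\]
By Lemmas \ref{lem:struct} and \ref{lem:prod}, these forms converge in norm on $H_e^{3/2}$ to the form of $B=-G_0'(\rho_*)+w\cdot\nabla$. Fixing one large $k$, we obtain
\[
\re\langle Bg,\cK g\rangle\ge2c\|g\|_{3/2}^2-C\|g\|_1^2 .
\]
The same argument applies to $\Lambda_0$.

It remains to consider the last two terms in \eqref{eq:A}. By \eqref{eq:pos}, we have $s_*\langle\cS_{\rho_*}\cK g,\cK g\rangle\ge0$, however large $s_*$ is. By interpolation,
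\[
|\langle\mathcal Rg,\cK g\rangle|\le C\|g\|_{3/2-\delta_0/2}\|g\|_{3/2}\le c\|g\|_{3/2}^2+C'\|g\|_1^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
Fix $(\rho_*,s_*)\in\mathcal C$ and put $A_\theta=(1-\theta)A+\theta\Lambda_0$ for $0\le\theta\le1$. By Lemma \ref{lem:gar} there is $\mu_0\ge1$ such that
\[
\re\langle(\mu+A_\theta)g,\cK g\rangle\ge c\|g\|_{3/2}^2\qquad\text{for }\re\mu\ge\mu_0 .
\]
Hence $\|g\|_{3/2}\le C\|(\mu+A_\theta)g\|_{1/2}$. The equation then gives the same bound for $|\mu|\|g\|_{1/2}$. Since $\mu+\Lambda_0$ is invertible, so is $\mu+A$, by the method of continuity. Thus, for $\delta=0$, the operator $\mu+A:H_e^{3/2+\delta}\to H_e^{1/2+\delta}$ is invertible and
\begin{equation}\label{eq:res}
\|g\|_{3/2+\delta}+|\mu|\,\|g\|_{1/2+\delta}\le C\|(\mu+A)g\|_{1/2+\delta}\qquad(\re\mu\ge\mu_0).
\end{equation}
By Lemma \ref{lem:struct} this remains true, with a larger $C$, for all $(\rho,s)$ in a neighborhood $\mathcal V$ of $(\rho_*,s_*)$ in $\X_1^\eps$.

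The operators $(\mu+A)(|\mu|+\Lambda_0)^{-1}$ are bounded on $H_e^{1/2+\delta}$ for $|\delta|\le\delta_0/2$, and they have bounded inverses for $\delta=0$. All these bounds are uniform in $\mu$ and in $(\rho,s)\in\mathcal V$, after shrinking $\mathcal V$. By Theorem \ref{thm:sn} there is $\delta_1>0$ such that invertibility and \eqref{eq:res} hold on $\mathcal V$ for $|\delta|\le\delta_1$.

Let $0<\delta\le\delta_1$. Since $A$ is tame, Lemma \ref{lem:tame}(b) transfers \eqref{eq:res} to the spaces $X_1^\delta$ and $X_0^\delta$. So $-A$ generates an analytic semigroup on $X_0^\delta$ with domain $X_1^\delta$. The operator $\F'(\rho,s)$ differs from $\operatorname{diag}(-A,0)$ by a bounded operator of finite rank from $\X_1^\delta$ to $\X_0^\delta$. In Hilbert spaces such an operator has relative bound zero, so $\F'(\rho,s)$ is also a generator. With Lemma \ref{lem:elliptic}(b), this gives $\mathcal V\subset\cO^\delta$ for $0<\delta\le\delta_1$. Finitely many such neighborhoods cover $\mathcal C$.
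\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Theorems \ref{thm:lin} and \ref{thm:nonlin} give a local solution, and they extend any solution beyond a compact time interval, possibly with a smaller exponent. On a common compact interval, two solutions lie in the same $\cO^\delta$ when $\delta$ is small, so they agree. Hence there is a unique maximal solution. The bound $T\le R(0)^2$ follows from \eqref{eq:R}.

By \eqref{eq:reg} and Lemma \ref{lem:prod}, $U$ is H\"older continuous on $\overline\B$, and it vanishes on the lower half. Along the contact line $n$ is horizontal, because $\rho$ is even and $C^1$. So the normal velocity of the contact line within $\Pi$ is $v_n=-j/2$. This proves (a).

For (b) we use an inequality of Agostiniani and Mazzieri \cite[Theorem 1.1, with $n=3$, $\beta=1$]{AM}: on the boundary of every smooth bounded domain in $\R^3$,
\[
\int\kappa j\,dS\ge2\int j^2\,dS\ge8\pi .
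\]
Thus $\langle h(\rho),G_0(\rho)\rangle=-\frac12\int\kappa j_\rho\,dS\le-4\pi$ for smooth $\rho$, and by continuity for all positive $\rho\in X_1^\eps$. The behavior of the area under dilations and translations gives $\langle h,\rho\rangle=2\int\rho|\nu|\,d\omega$ and $\langle h,\mathbf b\cdot\nu/\rho\rangle=0$. Since $|\Gamma|=\frac12R^2\int\rho|\nu|\,d\omega$, we deduce from \eqref{eq:F} and \eqref{eq:pos} that
\[
\frac{d}{dt}|\Gamma|=\frac12\langle h,G\rangle\le-2\pi-2s\int_{\Omega_\rho}|e(U)|^2\,dx .
\]
Finally $\int_{\Omega}|e(u)|^2=\sigma s\int_{\Omega_\rho}|e(U)|^2$, and \eqref{eq:energy} follows.
\end{proof}

\section{Stability of ellipsoids}\label{sec:ell}

\subsection{The Newtonian potential}

For a bounded domain $D$ put $N_D(x)=\int_D\frac{dy}{4\pi|x-y|}$. We need three classical facts.

First, if $E$ is an ellipsoid with center $\mathbf m$, then $N_E$ is a quadratic polynomial in $E$. Second, the flux of $E$ is $j=k(x-\mathbf m)\cdot n$ for a constant $k$, and $\capa(E)$ is the number $K$ in Theorem \ref{thm:B}. Both facts are in \cite{Ke}. Third, by a theorem of Dive and Nikliborc, a bounded $C^1$ domain in $\R^3$ with connected boundary whose Newtonian potential is a quadratic polynomial in the domain is an ellipsoid; see \cite[Section 3]{KM}.

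By the second fact, $G_0=-\frac k2\rho+\frac k2\mathbf m\cdot\nu/\rho$ at each point of $\cM$. Then \eqref{eq:ab} gives $a=k/2$ and $\mathbf b=k\mathbf m/2$, so $F=0$. Thus $\cM$ consists of equilibria.

Write $N_\rho=N_{D_\rho}$. For $x\in D_\rho$, its derivative with respect to $\rho$ is the single layer potential
\[
\Psi_\rho g(x)=\int_\Sp\frac{\rho^2g\,d\omega}{4\pi|x-\rho\omega|}.
\]
The single layer potential of $j_\rho$ equals $1$ in $D_\rho$, so $\Psi_\rho G_0=-\frac12$ there. The other two terms of $F(\rho,0)$ generate a dilation and a translation. Hence
\begin{equation}\label{eq:newton}
\Psi_\rho F(\rho,0)=-\tfrac12+a\,(2N_\rho-x\cdot\nabla N_\rho)+\mathbf b\cdot\nabla N_\rho\qquad\text{in }D_\rho .
\end{equation}

\begin{lem}\label{lem:spec}
In the setting of Theorem \ref{thm:stab}, the spectrum of $\mathbf L=\F'(z_*)$ lies in $\{0\}\cup(-\infty,-a_*]$. The eigenvalue $0$ is semisimple, and its eigenspace is the tangent space of $\cM$ at $z_*$.
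\end{lem}

\begin{proof}
The embedding $\X_1^\delta\subset\X_0^\delta$ is compact, so the spectrum consists of eigenvalues. The operator $\mathbf L$ is triangular, with diagonal entries $L=\partial_\rho F(\rho_E,0)$ and $-a_*$. It suffices to study $L$. By \eqref{eq:symbol}, $L$ is an elliptic pseudodifferential operator plus an operator of finite rank with smooth range. Its generalized eigenfunctions are therefore smooth.

Let $\Psi=\Psi_{\rho_E}$. It is injective on smooth functions. Indeed, a single layer potential that vanishes in $E$ vanishes outside $E$ as well, and the jump relation then gives $g=0$. Let $\mathcal W$ be the tangent space of $\cM$ at $z_*$, regarded as a space of functions on $\Sp$. Then $\mathcal W\subset\ker L$. By the first classical fact, $\Psi$ maps $\mathcal W$ into the harmonic polynomials of degree at most two that are even in $x_3$. Both spaces have dimension six. Consequently, for smooth even $g$,
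\begin{equation}\label{eq:W}
g\in\mathcal W\quad\Longleftrightarrow\quad\Psi g\text{ is a polynomial of degree at most two}.
\end{equation}

Differentiate \eqref{eq:newton} at $\rho_E$, where $F=0$ and $\mathbf b=0$. Since $2N_E-x\cdot\nabla N_E$ is constant and $\nabla N_E$ is linear, we get
\[
\Psi Lg=a_*(2-x\cdot\nabla)\Psi g+\text{an affine function}.
\]
Let $(\Psi g)_l$ be the homogeneous part of degree $l$ in the Taylor series of $\Psi g$ at $0$. Then
\[
(\Psi Lg)_l=a_*(2-l)(\Psi g)_l\qquad(l\ge2).
\]
Suppose that $Lg=\mu g$ with $g\ne0$. If $(\Psi g)_l\ne0$ for some $l\ge3$, then $\mu=a_*(2-l)\le-a_*$. Otherwise $g\in\mathcal W$ by \eqref{eq:W} and analyticity, and $\mu=0$. In the same way, $Lg\in\mathcal W$ implies $(\Psi g)_l=0$ for $l\ge3$, and hence $g\in\mathcal W$. So $0$ is semisimple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We give a short version of the argument for normally stable equilibria \cite{PSZ}. All norms are those of $\X_1^\delta$. Let $\mathbf P$ be the spectral projection onto $\ker\mathbf L$. Since the semigroup is analytic, Lemma \ref{lem:spec} provides $\tau_1>0$ with
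\[
\|(I-\mathbf P)e^{\tau_1\mathbf L}\|\le\tfrac12e^{-\lambda a_*\tau_1}.
\]
For $z$ near $z_*$ there is a unique nearby point $\pi(z)\in\cM$ with $\mathbf P(z-\pi(z))=0$. The map $y(z)=z-\pi(z)$ is smooth, vanishes on $\cM$, and satisfies $y'(z_*)=I-\mathbf P$. In particular $\|y(z)\|\le C\dist(z,\cM)$.

The semiflow fixes $\pi(z)$. Apply the mean value inequality to $y\circ\Phi_{\tau_1}$ and to $\Phi_\tau$ on the segment from $\pi(z)$ to $z$. For $z$ in a small ball about $z_*$ and $0\le\tau\le\tau_1$, this gives
\[
\|y(\Phi_{\tau_1}z)\|\le e^{-\lambda a_*\tau_1}\|y(z)\|,\qquad\|\Phi_\tau z-z\|\le C\|y(z)\| .
\]
By induction, the iterates of a point $z_0$ close enough to $z_*$ never leave this ball, and their increments are bounded by $Ce^{-k\lambda a_*\tau_1}\|y(z_0)\|$. The orbit therefore converges at the stated rate, to a point where $y=0$. The convergence is uniform in $z_0$, so the limit is continuous in $z_0$.
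\end{proof}

\subsection{Ancient solutions}

\begin{lem}\label{lem:ancient}
Let $\rho\in C(X_1^\delta)\cap C^1(X_0^\delta)$ be a normalized solution of $\rho_\tau=F(\rho,0)$ for $\tau\le0$, with values in a compact set of positive functions in $X_1^\delta$. Then $D_{\rho(0)}$ is a normalized ellipsoid.
\end{lem}

\begin{proof}
By compactness, $j_\rho$ is bounded above and below by positive constants. Return to the original variables with $R=1$, $\mathbf c=0$, and $t=0$ at $\tau=0$. By \eqref{eq:R} we obtain domains $D(t)$ for all $t\le0$, with $1+|t|\le R(t)^2\le1+C|t|$. Their boundaries form a $C^1$ family with normal velocity
\[
v_n=-\frac{j_\rho}{2R}\le-c(1+|t|)^{-1/2}.
\]
So $D(t)$ grows as $t$ decreases. The distance from $0$ to $\partial D(t)$ is locally Lipschitz, and for almost every $t$ its derivative is the value of $v_n$ at a nearest point. Integrating, we see that $D(t)$ contains the ball of radius $c(1+|t|)^{1/2}$ about $0$, for some $c>0$.

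For $x\in D(t)$ we have $\partial_tN_{D(t)}(x)=-\frac12$. Hence the functions $N_{D(t)}+t/2$ on $D(t)$ are restrictions of a single function $q$ on $\R^3$, and $\Delta q=-1$. Since $0\le N_{D(t)}\le R(t)^2/2$, we have $|q|\le C(1+|t|)$ on $D(t)$. It follows that $|q(x)|\le C(1+|x|^2)$, and Liouville's theorem shows that $q$ is a quadratic polynomial. By the theorem of Dive and Nikliborc, $D(0)$ is an ellipsoid. It is normalized because $\rho(0)$ is even and normalized.
\end{proof}

\subsection{The proofs of Theorems \ref{thm:B} and \ref{thm:C}}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $z(\tau)$ be a nondegenerate solution. Since $0\le s\le s(0)$, its orbit has a compact closure $\mathcal C$ in $\X_1^{\eps/2}$, on which $\rho>0$. By Theorem \ref{thm:lin}, $\mathcal C\subset\cO^\delta$ for all small $\delta$. Fix such a $\delta$. The existence time in Theorem \ref{thm:nonlin} is bounded below on $\mathcal C$. By uniqueness and maximality, $z$ is an orbit of $\Phi_\tau$ defined for all $\tau\ge0$. By \eqref{eq:R} we have $a\ge1/2$, so $R$ and $s$ tend to zero.

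The translates $z(k+\cdot)$, $k\in\mathbb N$, take values in $\mathcal C$ and are uniformly Lipschitz in $\X_0^\delta$. A subsequence converges locally uniformly in $\X_1^\delta$. Since $\F$ is continuous on $\mathcal C$, the limit is a solution on $\R$ with $s=0$. By Lemma \ref{lem:ancient}, $z(k)\to z_*=(\rho_E,0)$ along this subsequence, for some normalized ellipsoid $E$.

Given $\lambda<1$, the orbit thus enters the neighborhood of $z_*$ provided by Theorem \ref{thm:stab}. It converges, and its limit must be $z_*$. Hence
\[
\|z(\tau)-z_*\|_{\X_1^\delta}\le Ce^{-\lambda a_*\tau}.
\]
The functions $a$ and $\mathbf b$ are smooth near $z_*$, with $a(\rho_E)=a_*=K/2$ and $\mathbf b(z_*)=0$. So $a-a_*$ is integrable in $\tau$, and $R$ is comparable to $e^{-a_*\tau}$. This gives $\|\rho-\rho_E\|_{C^1}=O(R^\lambda)$ and $\mathbf c_\tau=R\mathbf b=O(R^{1+\lambda})$. Therefore $\mathbf c$ converges to a point $x_0\in\Pi$ at the stated rate. Finally, \eqref{eq:R} becomes $\frac d{dt}R^2=-K+O(R^\lambda)$. Integrating up to the time $T$ at which $R$ vanishes gives $R^2=K(T-t)(1+O(R^\lambda))$.
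\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
(a) Let $z(\tau)$ be nondegenerate, with $z(0)\in\X_1^\eps$. Choose $\delta\le\eps$ as in the preceding proof. At some time $\tau_1$ the orbit lies in the interior of the neighborhood given by Theorem \ref{thm:stab}. By Theorem \ref{thm:nonlin}, the orbits of all nearby initial points exist on $[0,\tau_1]$ and enter this neighborhood too. They converge in $\X_1^\delta$ to ellipsoids, so they are nondegenerate.

(b) For $\rho=1$ we have $h=2$ and $U=0$. Hence $F(1,s)=0$ for every $s$, and the shape stays constant. The points $(\rho_E,0)$ are equilibria. The remaining assertions follow from (a).

(c) Parametrize the normalized ellipsoids near a given one by $\mathbf q$ in a small closed ball about $0$ in $\R^3$. Let $\mathbf q_\infty(\mathbf q)$ describe the limit of the orbit starting from $(\rho_{\mathbf q},s)$. This limit is normalized, because the volume and the centroid are conserved. By Theorem \ref{thm:stab}, $\mathbf q_\infty$ is continuous and $|\mathbf q_\infty(\mathbf q)-\mathbf q|\le Cs$. For small $s$ the map $\mathbf q\mapsto\mathbf q-\mathbf q_\infty(\mathbf q)$ sends the ball into itself. Brouwer's theorem gives a fixed point, at which $\mathbf q_\infty=0$. For any given $\sigma$, we can make $s=\sigma R(0)$ small by the choice of $R(0)$.
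\end{proof}

\appendix
\section{Sobolev spaces with a tangential derivative}\label{app}

Let $\zeta(|x|)$ be smooth, with $\zeta=0$ near $0$ and $\zeta=1$ for $|x|\ge1/2$. With $\omega=x/|x|$, define
\[
Z_i=\zeta\,\omega_3\,(e_i\times x)\cdot\nabla\quad(i=1,2),\qquad Z_3=\zeta\,(e_3\times x)\cdot\nabla,\qquad Z_4=(1-\zeta)\,\partial_1 .
\]
These fields are tangent to $\Sp$ and to $\Pi$, and they commute with $\iota$. At each point of $\overline\B$ at least one of them is nonzero. Their flows preserve $\B$, $\B_+$, and $\Sp$.

Let $\cH$ be any of the Sobolev spaces used in this paper. Composition with the flow of a field $Z\in\{Z_1,\dots,Z_4\}$ defines a strongly continuous group $W_\theta$ on $\cH$. On a dual space we use the adjoint of $W_{-\theta}$. We let $\cH_\sharp$ be the common domain of the four generators:
\[
\cH_\sharp=\{f\in\cH:\ Z_if\in\cH\text{ for all }i\},\qquad\|f\|_{\cH_\sharp}^2=\|f\|_\cH^2+\sum_i\|Z_if\|_\cH^2 .
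\]
Since $\cH$ is reflexive, $f\in\cH_\sharp$ if and only if $\|W_\theta f-f\|=O(\theta)$ for each of the four groups.

\begin{lem}\label{lem:prod}
Let $M=\B$ and $d=2$, or $M=\Sp$ and $d=1$. When $M=\B$, all exponents are taken in $(-1/2,3)$.

(a) Smooth functions are dense in $H^\alpha_\sharp(M)$, and $H^\alpha_\sharp$ embeds compactly in $H^{\alpha'}_\sharp$ for $\alpha'<\alpha$. Moreover, $H^{d/2+\eps}_\sharp\subset C^{0,\eps}(\overline M)$ for $0<\eps<1/2$.

(b) If $\alpha_1+\alpha_2>0$, $\alpha\le\min(\alpha_1,\alpha_2)$, and $\alpha<\alpha_1+\alpha_2-d/2$, then
\[
\|fg\|_{H^\alpha}\le C\|f\|_{H^{\alpha_1}}\|g\|_{H_\sharp^{\alpha_2}},\qquad
\|fg\|_{H_\sharp^\alpha}\le C\|f\|_{H_\sharp^{\alpha_1}}\|g\|_{H_\sharp^{\alpha_2}} .
\]

(c) For $\alpha>d/2$, the space $H^\alpha_\sharp$ is a Banach algebra. The maps $f\mapsto f^{-1}$ and $f\mapsto f^{1/2}$ are analytic on the set of its elements that are positive on $\overline M$.
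\end{lem}

\begin{proof}
If $M=\B$, we first extend functions across $\Sp$ by a higher-order reflection in $|x|$, which commutes with the fields near $\Sp$. Density then follows from Friedrichs' commutator lemma, and compactness from Rellich's theorem. By a partition of unity we may work in coordinates $(x',y)\in\R^d\times\R$ in which one of the fields is $\partial_y$. There $H^{d/2+\eps}_\sharp\subset H^1(\R;H^{d/2+\eps}(\R^d))\subset C^{0,\eps}$. This proves (a).

For (b), put $\alpha_3=-\alpha$ and write the frequencies as $\xi_i=(\xi_i',\eta_i)$, with $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. By duality, the first estimate follows from
\[
\int_{\xi_1+\xi_2+\xi_3=0}\langle\eta_2\rangle^{-1}\prod_{i=1}^3\langle\xi_i\rangle^{-\alpha_i}|f_i(\xi_i)|\le C\prod_{i=1}^3\|f_i\|_{L^2}.
\]
The two largest of the numbers $\langle\xi_i\rangle$ are comparable, and any two of the $\alpha_i$ have a nonnegative sum. Therefore
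\[
\prod_i\langle\xi_i\rangle^{-\alpha_i}\le C\sum_i\langle\xi_i'\rangle^{-\beta},\qquad\beta=\alpha_1+\alpha_2+\alpha_3>d/2 .
\]
Now $\langle\xi'\rangle^{-\beta}\in L^2(\R^d)$ and $\langle\eta\rangle^{-1}\in L^2(\R)$. The inequalities of Cauchy--Schwarz and Young, applied first in the variables $\xi_i'$ and then in the variables $\eta_i$, give the claim. The second estimate follows from the first and the Leibniz rule, since the hypotheses are symmetric in $\alpha_1$ and $\alpha_2$.

The algebra property in (c) is a case of (b). A character of this algebra restricts to a point evaluation on $C^\infty(\overline M)$, and by density it is that point evaluation. So the spectrum of $f$ is its range, and the holomorphic functional calculus applies.
\end{proof}

A bounded operator $B:\cH_1\to\cH_2$ is \emph{regular} if $\|W_\theta B-BW_\theta\|=O(\theta)$ for each of the four groups. Then $B$ maps $(\cH_1)_\sharp$ boundedly into $(\cH_2)_\sharp$, and $\|[Z,B]f\|_{\cH_2}\le C\|f\|_{\cH_1}$. The following operators are regular:
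\begin{itemize}
\item derivatives, traces, the reflection $\iota$, and multiplications by smooth functions;
\item restriction to $\B_+$ and extension by zero, when they are bounded;
\item the identification $Q^\delta=(Q^{-\delta})'$ and its analogue on $\Sp$, since the two group actions differ by a Jacobian factor $1+O(\theta)$;
\item compositions, adjoints, and inverses of regular operators.
\end{itemize}
In particular the harmonic extension $\mathcal E$ is regular, being part of the inverse of $(\Delta,\tr)$.

An operator is \emph{tame} if it is the limit of one sequence of regular operators in both $\mathcal L(\cH_1,\cH_2)$ and $\mathcal L((\cH_1)_\sharp,(\cH_2)_\sharp)$. Sums and compositions of tame operators are tame. By Lemma \ref{lem:prod}, multiplication by $g\in H^{\alpha_2}_\sharp$ is tame from $H^{\alpha_1}$ to $H^\alpha$ under the hypotheses of part (b).

\begin{lem}\label{lem:tame}
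Let $B:\cH_1\to\cH_2$ be tame.

(a) If $B$ is invertible, then $B^{-1}$ is tame.

(b) Let $\cH_1\subset\cH_2$, with the same group actions. Suppose that for all $\re\mu\ge\mu_0$ the operator $\mu+B$ is invertible and
\[
\|f\|_{\cH_1}+|\mu|\,\|f\|_{\cH_2}\le C\|(\mu+B)f\|_{\cH_2}.
\]
Then the same is true for the spaces $(\cH_1)_\sharp$ and $(\cH_2)_\sharp$, with another constant.
\end{lem}

\begin{proof}
Let $B_k\to B$ be regular approximations. Write $B_k=B_m+(B_k-B_m)$ with $m$ large and fixed. This shows that for each $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{eq:comm}
\|[Z,B_k]f\|_{\cH_2}\le\eta\|f\|_{(\cH_1)_\sharp}+C_\eta\|f\|_{\cH_1}
\end{equation}
for all large $k$. The same bound holds for $B$.

In (a), the operators $B_k$ are invertible for large $k$, and their inverses are regular and uniformly bounded. The identity $B_kZf=ZB_kf-[Z,B_k]f$ and \eqref{eq:comm}, with $\eta$ small, show that $B_k^{-1}$ is uniformly bounded on the $\sharp$ spaces as well. Hence $B_k^{-1}\to B^{-1}$ in both norms.

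In (b), invertibility on the $\sharp$ spaces follows from (a). To obtain the estimate, apply the hypothesis to $f$ and to $Zf$. Then use $(\mu+B)Zf=Z(\mu+B)f-[Z,B]f$ and \eqref{eq:comm}.
\end{proof}

We also use the following theorem of \v Sne\u\i berg, in its quantitative form.

\begin{thm}[{\cite{Sn}, \cite[Appendix A]{ABES}}]\label{thm:sn}
Let $\cH_1^\delta$ and $\cH_2^\delta$, $|\delta|\le\delta_*$, be two complex interpolation scales. Suppose that $B:\cH_1^\delta\to\cH_2^\delta$ has norm at most $C_0$ for $|\delta|\le\delta_*$, and that it has an inverse of norm at most $C_0$ for $\delta=0$. Then $B$ has an inverse of norm at most $C_1$ for $|\delta|\le\delta_1$, where $C_1$ and $\delta_1>0$ depend only on $C_0$ and on the scales.
\end{thm}

\end{document}
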